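# Universality of the ancestor models in quantum integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ancestor Lax operators are known to generate a wide range of ultralocal integrable models. We prove a converse. Every $2\times2$ Lax operator of degree $N$, with entries in a skew field and a nonzero scalar quantum determinant, factorises into $N$ mutually commuting ancestors. The factorisation is literal in the rational class. In the trigonometric and elliptic classes it holds on a sign sector of the $N$-site chain. No pseudovacuum is needed, the zeros of the quantum determinant are arbitrary, and the anisotropy may be a root of unity.

## 1 Introduction

Models as different as the Toda chain, the lattice nonlinear Schrödinger (NLS) model, the lattice sine-Gordon model and the $q$-boson chain share a small number of $R$-matrices. Kundu [1, 2] explained this by deriving their Lax operators from one *ancestor* in each of the trigonometric and rational classes. He later conjectured that the ancestors cover all models with a $2\times2$ Lax matrix in these classes [3]. The ancestors have degree one in the spectral parameter, so the question is whether solutions of higher degree contain anything beyond chains of ancestors.

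The problem of describing all Lax operators goes back to Izergin and Korepin [4]. Tarasov [5] treated six-vertex operators with a vacuum, and showed that for generic anisotropy the irreducible finite-dimensional ones are products of elementary operators. At roots of unity only generic irreducible ones are products [6]. In the commutative setting, generic matrix polynomials and matrix theta functions factorise [7], and the multiplication of affine Grassmannian slices is birational [8]. Quantum Lax operators of every degree have been built from shifted Yangians and shifted quantum affine algebras [9], and coproducts have recently been constructed for truncated shifted Yangians [10]. To our knowledge, none of these results decomposes an arbitrary operator-valued solution into commuting sites.

We give such a decomposition whenever the entries lie in a skew field. This covers all operators built from Weyl pairs or $q$-Weyl pairs. We also include the elliptic class, where Sklyanin's operator [11] is the ancestor.

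The method is to choose two zeros of the quantum determinant and split off one site which carries them. Division in a skew field normally gives noncommuting factors, and the main work is to show that the Yang–Baxter equation makes them commute. Two ingredients are borrowed: the Gauss decomposition of [12] in sect. 4, and Baxter's propagation of a vector through a vertex [13, 14] in sect. 5.

## 2 Yang–Baxter equation, Lax operators and ancestor models

We write the three $R$-matrices together as
$$R(u)=\frac12\sum_{\alpha=0}^3\frac{\vartheta_\alpha(u+\eta/2)}{\vartheta_\alpha(\eta/2)}\,\sigma_\alpha\otimes\sigma_\alpha .\tag{2.1}$$
Here $(\vartheta_0,\dots,\vartheta_3)$ is $(\sin u,1,1,\cos u)$ in the trigonometric class, $(u,1,1,1)$ in the rational class, and Jacobi's $(\theta_1,\theta_4,\theta_3,\theta_2)$ in the elliptic class. Put $\theta=\vartheta_0$ and let $\Gamma$ be its set of zeros, namely $\pi\mathbb Z$, $\{0\}$ or $\pi\mathbb Z+\pi\tau\mathbb Z$. Our only restriction on the anisotropy is $2\eta\notin\Gamma$.

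For a $2\times2$ matrix put $X^\vee=\sigma_2X^t\sigma_2$. With $P$ the permutation and $\vee$ taken in either space,
$$R(0)=P,\quad R(-\eta)=P-1,\quad R^\vee(u)=-R(-u-\eta),\quad R(u)R(-u)=\frac{\theta(\eta+u)\theta(\eta-u)}{\theta(\eta)^2}.\tag{2.2}$$

A Lax operator $L=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ is a solution of the quantum Yang–Baxter equation (QYBE)
$$R(u-v)L_1(u)L_2(v)=L_2(v)L_1(u)R(u-v).\tag{2.3}$$
At $u-v=-\eta$ this gives the quantum determinant $\delta$, which is central and is multiplicative for commuting factors [15]:
$$L(u)L^\vee(u-\eta)=L^\vee(u-\eta)L(u)=\delta(u).\tag{2.4}$$
We always cancel scalar factors, so that $L(u)\neq0$ for every $u\in\mathbb C$. The degree and the ancestors are as follows.

**I. Trigonometric class.** Put $\lambda=e^{iu}$, $q=e^{i\eta}$, $\kappa=q-q^{-1}$, and ignore overall powers of $\lambda$. Let $L=\sum_{k=0}^n\lambda^kL_k$, with $L_0,L_n\ne0$ and the $L_k$ alternately diagonal and antidiagonal. Its degree is $N=\lceil n/2\rceil$. The ancestor [1, 3] is
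$$\begin{pmatrix}c_1^+\lambda K+c_1^-\lambda^{-1}K^{-1}&\beta\\ \gamma&c_2^+\lambda K^{-1}+c_2^-\lambda^{-1}K\end{pmatrix},\tag{2.5}$$
where the $c_i^\pm$ are central and
$$K\beta=q^{-1}\beta K,\qquad K\gamma=q\gamma K,\qquad[\beta,\gamma]=\kappa\,(c_1^+c_2^-K^2-c_1^-c_2^+K^{-2}).$$
We allow multiplication on either side by the constant solution $\sigma_1$.

**II. Rational class.** Here $L$ is a polynomial of degree $N$ in $u$. By (2.3) its top coefficient has central entries. The ancestor [1] is $uE+m$, with $E$ diagonal and central and
$$[m_{ij},m_{kl}]=\eta\,(m_{kj}E_{il}-E_{kj}m_{il}).\tag{2.6}$$
We allow multiplication on either side by invertible constant matrices with central entries.

**III. Elliptic class.** Let $\mathcal A(n,t)$ be the space of entire matrices $X(u)$ such that $Y=X/\prod_{i=1}^n\theta(u-t_i)$, where $\sum t_i=t$, obeys
$$Y(u+\pi)=\sigma_3Y(u)\sigma_3,\qquad Y(u+\pi\tau)=\sigma_1Y(u)\sigma_1 .$$
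The labels add under multiplication and are preserved by $\vee$. One has
$$\mathcal A(0,0)=\mathbb C\cdot1,\qquad\mathcal A(1,t)=\bigoplus_\alpha\mathbb C\,\vartheta_\alpha(u-t)\sigma_\alpha .$$
We use the same symbols when the coefficients lie in an algebra. An operator of degree $N$ is an element of some $\mathcal A(N,t)$. The ancestors are the solutions of degree one, which are Sklyanin's operators [11].

Over a skew field every solution of degree one is an ancestor. In class II one diagonalises the top coefficient. In class I one arranges that the coefficients of $\lambda^{\pm1}$ are diagonal. The extreme orders of (2.3) then show that each of their entries commutes with $L$ as $K$ or $K^{-1}$ does in (2.5). Any nonzero one can therefore serve as $K^{\pm1}$.

## 3 Universality of the ancestor models

**Theorem.** *Let $L$ be a Lax operator of degree $N\ge1$ with entries in a skew field $\mathbb F\supset\mathbb C$, with $\mathbb C$ central. Suppose that $\delta$ is a nonzero complex-valued function. Then there are ancestors $M^{(1)},\dots,M^{(N)}$, such that entries of different ones commute, with the following property.*

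1. *In the rational class their entries lie in $\mathbb F$, and $L=M^{(1)}\cdots M^{(N)}$.*
2. *In the trigonometric and elliptic classes their entries lie in $\mathrm{Mat}_{2^{N-1}}(\mathbb F)$. Each entry of $M^{(1)}\cdots M^{(N)}$ is a diagonal matrix whose first diagonal element is the corresponding entry of $L$.*

The matrices in the second case accommodate the freedom to change the signs of two neighbouring sites, which leaves the product unchanged. We call the diagonal blocks the *sign sectors* of the chain.

For the induction we allow $\mathbb F$ to be a *graded skew field*. This is an algebra graded by $\mathbb Z_2^k$ in which every nonzero homogeneous element is invertible. All coefficients of $L$ are to have one grade $g$. Multiplying by an element of grade $g$ moves them into the skew field $\mathbb F_0$, so ordinary linear algebra applies.

**Splitting Lemma.** *Let $N\ge2$. There are an ancestor $\hat M$, with a nonzero complex-valued quantum determinant $\varphi$, and a matrix $\hat L$ of degree $N-1$ whose entries commute with those of $\hat M$.*

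*In the rational class the entries lie in $\mathbb F$ and $L=\hat L\hat M$. In the other classes they lie in $\mathrm{Mat}_2(\mathbb F)$, and in block form*
$$\hat L=\begin{pmatrix}0&L'\\ \tilde L'&0\end{pmatrix},\qquad \hat M=\begin{pmatrix}0&\tilde M\\ M&0\end{pmatrix},\qquad L'M=L,\tag{3.1}$$
*where $M,\tilde M$ have grade $0$ and $L',\tilde L'$ have grade $g$.*

The lemma is proved in sects. 4 and 5. We first deduce the theorem, starting with the doubled case.

Let $\mathbb F'$ be the commutant of the entries of $\hat M$ in $\mathrm{Mat}_2(\mathbb F)$. It is graded by $\mathbb Z_2^{k+1}$, where the new grading distinguishes diagonal from antidiagonal matrices. Since $M,\tilde M\neq0$, a homogeneous element of $\mathbb F'$ has either both blocks zero or both nonzero. Hence $\mathbb F'$ is again a graded skew field.

Let $\Delta$ be the difference of the two sides of (2.3) for $\hat L$. The same difference for $\hat L\hat M$ equals $\Delta\hat M_1(u)\hat M_2(v)$, and its first block vanishes because $L'M=L$. So the first block of $\Delta$ vanishes. Its entries are homogeneous elements of $\mathbb F'$, and thus $\Delta=0$. In the same way the quantum determinant of $\hat L$ is $\delta/\varphi$. Finally, $\hat L(u)\ne0$ because $L(u)\neq0$.

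We apply induction to $\hat L$ over $\mathbb F'$, adding to the statement that all sectors have the grade of the operator being factorised. This gives $N-1$ commuting ancestors in $\mathrm{Mat}_{2^{N-2}}(\mathbb F')$. Taking $M^{(N)}=\hat M$ completes the step. The rational case is the same argument without blocks.

## 4 Splitting off a site in the trigonometric and rational classes

### 4.1 Choice of two zeros

In the rational class put $z=u$ and $q=1$. In the trigonometric class put $z=\lambda^2$. We call $z=\infty$ an *end*, and in the trigonometric class also $z=0$. All other points are *ordinary*. Counting a deficiency of degree as a zero at the corresponding end, $\delta$ has $2N$ zeros in the rational class and $n\ge3$ in the trigonometric class.

We choose a pair $\mathfrak a$ of these zeros, counted with multiplicity.

**(a)** If there are at least two ordinary zeros, we take two of them.

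**(b)** Otherwise some end is a zero and carries, together with the ordinary zero if there is one, total multiplicity at least two. Using the symmetry $(u,\eta)\to(-u,-\eta)$, we take this end to be $\infty$. Then $\mathfrak a$ consists of $\infty$ and an ordinary zero, or of $\infty$ twice. The top coefficient of $L$ is singular. We bring it to the form $\mathrm{diag}(\alpha,0)$ by constant solutions of determinant $\pm1$. In the rational class these are taken over the centre of the skew field generated by the entries.

Let $m\in\{0,1,2\}$ be the multiplicity of $\infty$ in $\mathfrak a$. Let
$$\varphi(z)=\varphi_2z^2+\varphi_1z+\varphi_0$$
be a polynomial of degree $2-m$ whose zeros are the ordinary points of $\mathfrak a$. In the trigonometric class we normalise it by $\varphi_0=-1$.

A function $F(w)$ *vanishes on $\mathfrak a$ in degree $j$* if $F/\varphi$ is regular at the ordinary points of $\mathfrak a$ and, when $m>0$, $F=O(w^{j-m})$ at infinity. Functions are understood here as formal series at these points.

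In the trigonometric class we pass to the gauge $B\to\lambda^{-1}B$, $C\to\lambda C$, in which $L$ is a Laurent polynomial in $z$. In both classes the $R$-matrix is then proportional to $\sum R^{ij}\otimes e_{ij}$, with
$$R^{11}=\mathrm{diag}(a,b),\quad R^{22}=\mathrm{diag}(b,a),\quad R^{12}=c(z)e_{21},\quad R^{21}=c(w)e_{12}.$$
Here $w$ corresponds to $v$ and $b=z-w$. The remaining quantities are:

| | $a$ | $c(z)$ | $z^-$ |
|---|---|---|---|
| trigonometric | $qz-q^{-1}w$ | $\kappa z$ | $q^{-2}z$ |
| rational | $z-w+\eta$ | $\eta$ | $z-\eta$ |

The determinant is $\delta(z)=A(z)D(z^-)-qB(z)C(z^-)$. In case (b), with $d=\deg A$, we have
$$\deg C\le d,\qquad \deg B,\ \deg D\le d-1,\qquad \deg\delta\le2d-m.$$

Take the first row of (2.3) in the second space. For any column $\psi$ it gives
$$\sum_j\big(A(w)L(z)R^{1j}+B(w)L(z)R^{2j}\big)\psi_j=\sum_jR^{1j}L(z)\,\big(L(w)\psi\big)_j .\tag{4.1}$$

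### 4.2 The entry $B$ is invertible where needed

Suppose that $B(w_0)=0$ at an ordinary point. If also $A(w_0)=0$, then (4.1) forces the second row of $L(w_0)$ to vanish, which is excluded. So $A(w_0)\ne0$. With $\psi=e_2$, eq. (4.1) gives
$$A(w_0)B(z)=0,\qquad A(w_0)D(z)=A(z)D(w_0).$$
Hence $B\equiv0$. The same reasoning now applies at every ordinary point, so neither $A$ nor $D$ has an ordinary zero. Consequently, *if $\delta$ has an ordinary zero, then $B$ has none.*

In case (b) we also have $\deg B=d-1$. Otherwise the coefficient of $w^d$ in (4.1), with $\psi=e_2$, gives $\alpha L(z)e_{21}=0$, contradicting $\delta\neq0$.

### 4.3 Division with remainder

Put $f=B^{-1}A$ and $\psi=(1,-f)^t$. By (2.4),
$$L(w)\psi(w)=S(w)e_2,\qquad S(w)=-q\,\delta(w)B(w^-)^{-1}.\tag{4.2}$$
For a function $h(w)$ define
$$\Phi_L[h]=h(w)L(z)\big(R^{11}-R^{12}h(w)\big)+L(z)\big(R^{21}-R^{22}h(w)\big).$$
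Then (4.1) reads
$$\Phi_L[f]=B(w)^{-1}R^{12}L(z)S(w).\tag{4.3}$$
By sect. 4.2, the right side vanishes on $\mathfrak a$ in degree 2.

Let $f_0=\xi w+\zeta$ be the unique linear polynomial for which $f-f_0$ vanishes on $\mathfrak a$ in degree 1. Then $\Phi_L[f_0]$ also vanishes on $\mathfrak a$ in degree 2. It is a polynomial of degree at most 2 in $w$, so
$$\Phi_L[f_0]=\varphi(w)Z(z).\tag{4.4}$$
At $w=z$ its second column is $c(z)L(z)\psi_0(z)$, where $\psi_0=(1,-f_0)^t$. Therefore $Z\ne0$.

This shows that $\xi\neq0$ in case (a), since otherwise the left side of (4.4) would have degree at most 1. In case (b), $\xi\ne0$ because $f$ has degree exactly 1. In the trigonometric class $\zeta\ne0$ as well, since otherwise the left side would vanish at $w=0$.

The first row of (4.3) is zero. With $F=f(z)$, $G=f(w)$ and $T=B(z)^{-1}GB(z)$, this says
$$T\,(aF-c(z)G)=bFG,\qquad Tb=aG-c(w)F.$$
Let $\bar a$ be $a$ with $z$ and $w$ interchanged. Eliminating $T$ and using $c(z)c(w)-b^2=a\bar a$, we get
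$$Q[f]:=aGF+\bar aFG-c(w)F^2-c(z)G^2=0 .$$
For the linear function $f_0$, expansion gives
$$Q[f_0]=(z-w)^2\times\begin{cases}q\zeta\xi-q^{-1}\xi\zeta&\text{(trigonometric)},\\ {[\zeta,\xi]}-\eta\xi^2&\text{(rational)}.\end{cases}$$

Now $Q[f_0]$ agrees with $Q[f]$ on $\mathfrak a\times\mathfrak a$, including the mixed derivative if $\mathfrak a$ is a double point. At infinity one first divides by $z^2$ or $w^2$ and uses $1/z$ or $1/w$ as the coordinate. The factor $(z-w)^2$ is nonzero at a pair of distinct points, and has a nonzero mixed derivative at a double point. Hence
$$\xi\zeta=q^2\zeta\xi\quad\text{(trigonometric)},\qquad[\zeta,\xi]=\eta\xi^2\quad\text{(rational)}.\tag{4.5}$$

### 4.4 The site

In the rational class put $\beta=\xi^{-1}$ and $p=-\xi^{-1}\zeta$, so that $[p,\beta]=\eta\beta$. Define
$$\hat M=M=\begin{pmatrix}z-p&\beta\\-\beta^{-1}\varphi(p)&\varphi_2(z+\eta+p)+\varphi_1\end{pmatrix}.\tag{4.6}$$
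It satisfies (2.6).

In the trigonometric class put $\nu=-\zeta^{-1}\xi$. In $\mathrm{Mat}_2(\mathbb F)$ define
$$K=\begin{pmatrix}0&\nu\\1&0\end{pmatrix},\qquad\hat\xi=\mathrm{diag}(\xi,q^{-1}\xi),\qquad\hat\zeta=\mathrm{diag}(\zeta,q^{-1}\zeta).$$
By (4.5), $K\hat\xi=q\hat\xi K$ and $K^2=-\hat\zeta^{-1}\hat\xi$. Set
$$\hat M=\begin{pmatrix}zK-K^{-1}&\beta\\ z\gamma&q^2\varphi_2zK^{-1}+K\end{pmatrix},\qquad\beta=K\hat\xi^{-1},\quad\gamma=-q\beta^{-1}K^2\varphi(K^{-2}).\tag{4.7}$$
Then $K\beta=q^{-1}\beta K$, $K\gamma=q\gamma K$ and $[\beta,\gamma]=\kappa(K^2+q^2\varphi_2K^{-2})$. So this is the ancestor (2.5) in the present gauge. Its entries are antidiagonal, and we let $M$ be the lower left block, as in (3.1).

In both classes the quantum determinant of $\hat M$ is $\varphi$, and the first row of $M$ is $\xi^{-1}(f_0,1)$. Eq. (4.2) for $\hat M$ gives $M\psi_0=\varphi(z)\,e_2\,\epsilon$, with a nonzero constant $\epsilon\in\mathbb F_0$.

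Define $L'=LM^{-1}$. Its columns are
$$L'e_2=\varphi^{-1}\big(Se_2+Le_2\,(f-f_0)\big)\epsilon^{-1},\qquad L'e_1=\big(Le_2-L'e_2\,M_{22}\big)\xi .\tag{4.8}$$
The first formula shows that $L'$ has no poles at ordinary points.

In case (a) the extreme coefficients of $M$ in the original gauge are invertible, so the degree drops by one. In case (b), $M_{22}$ is constant, and (4.8) gives
$$\deg B'\le d-2,\qquad \deg A',\ \deg C',\ \deg D'\le d-1.$$
In the trigonometric class this lowers the top power of $\lambda$ by one. The bottom power rises by one, because the bottom coefficient of $M$ is invertible. So $L'$ has degree $N-1$ in all cases.

### 4.5 The two factors commute

Apply (4.3) to $\hat M$, taking the lower left block in the trigonometric class. With $X=R^{11}-R^{12}f_0$, it shows that
$$q^{-1}f_0\,MX+M\,(R^{21}-R^{22}f_0)$$
is a multiple of $\varphi(w)$ with a coefficient independent of $w$. Multiply this on the left by $L'(z)$ and subtract it from (4.4). We find that
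$$\big(f_0(w)L'(z)-q^{-1}L'(z)f_0(w)\big)\,M(z)\,X(z,w)$$
vanishes on $\mathfrak a$ in degree 2.

The matrix $X$ is triangular with diagonal $(a,b)$. For generic $z$ it is invertible at the ordinary points of $\mathfrak a$, and $X/w$ is invertible at infinity. The first bracket therefore vanishes on $\mathfrak a$ in degree 1. It is linear in $w$, so it is zero:
$$\xi L'=q^{-1}L'\xi,\qquad\zeta L'=q^{-1}L'\zeta.\tag{4.9}$$

In the rational class we take $\hat L=L'$. In the trigonometric class (4.9) shows that $L'$ commutes with $\nu$, and we take $\hat L=\mathrm{diag}(L',L')K^{-1}$. Its entries commute with $K$ and $\hat\xi$, hence with those of $\hat M$, and it has the form (3.1). Restoring the gauge and the constant factors proves the Splitting Lemma in these two classes.

## 5 Splitting off a site in the elliptic class

By (2.4), $\delta$ is a theta function with $2N$ zeros modulo $\Gamma$. Choose any two of them, $a$ and $b$, taking $a=b$ if they are congruent. Since $2\eta\notin\Gamma$, we can order them so that $b-a+\eta\notin\Gamma$. Put
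$$\varphi(v)=\theta(v-a)\theta(v-b),\qquad s=\tfrac12(a+b+\eta).$$
The symbol $\equiv$ means equality modulo $\varphi(v)$ near $a$ and $b$.

### 5.1 A matrix of degree one annihilated by $L$

We construct a nonzero $W\in\mathcal A(1,s)$ with $L(v)W(v)\equiv0$.

We have $L(a)L^\vee(a-\eta)=0$, and neither factor is zero. So the kernel of $L(a)$ is spanned by one column $\psi$. By (2.3), $L_2(a)$ annihilates $L_1(u)R(u-a)\psi_2$. This expression also vanishes at $u=a$, where $R=P$. Thus
$$L_1(u)R(u-a)\psi_2=\theta(u-a)\,\psi_2\,H_1(u)\tag{5.1}$$
for an entire matrix $H$. Taking quantum determinants and using (2.2) gives
$$H(u)H^\vee(u-\eta)=\delta(u)\,\frac{\theta(u-a+\eta)}{\theta(u-a)\,\theta(\eta)^2}.$$
The right side vanishes at $u=b$, also when $a=b$.

Put $\psi^\perp=\psi^t\sigma_2$. Transposing (5.1) in the second space and using (2.2) again, we get
$$\theta(u-a+2\eta)\,L_1(u)\psi_2^\perp=\theta(\eta)^2\,\psi^\perp_2H_1(u)R(u-a+\eta).$$
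At $u=b-\eta$ the left side is nonzero. Hence $H^\vee(b-\eta)\ne0$, and there is a nonzero column $\chi$ over $\mathbb F_0$ with $H(b)\chi=0$. For $\Psi=\psi_2\chi_1$, eq. (5.1) gives
$$L_1(v)R(v-a)\Psi\equiv0.\tag{5.2}$$

Identify a matrix $X$ with the vector obtained by applying $X_1$ to the singlet, and write $\Psi=\sum\sigma_\alpha\Psi_\alpha$. Then $L_1$ acts by left multiplication, and $R(u)$ multiplies the $\sigma_\alpha$ component by
$$\rho_\alpha(u)=\frac{\theta(u+\eta)}{\theta(\eta)}\,\frac{\vartheta_\alpha\big(\frac{u-\eta}2\big)}{\vartheta_\alpha\big(\frac{u+\eta}2\big)} .$$
For $\alpha=0$ this is Jacobi's four-term identity with arguments $u+\frac\eta2,\frac\eta2,\frac\eta2,\frac\eta2$, combined with the duplication formula for $\theta_1$ [16, ch. 21]. The other cases follow by shifting $u$ by periods.

Define
$$W(v)=\sum_\alpha\frac{\vartheta_\alpha(v-s)}{\vartheta_\alpha\big(\frac{b-a+\eta}2\big)}\,\sigma_\alpha\Psi_\alpha .$$
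The denominators are nonzero by our ordering of $a$ and $b$. We have
$$R(v-a)\Psi\equiv\frac{\theta(v-a+\eta)}{\theta(\eta)}\,W(v).$$
For $a\ne b$ this is checked by setting $v=a$ and $v=b$. For $a=b$ one compares values and logarithmic derivatives at $a$, using the parity of $\vartheta_\alpha$. The scalar factor is nonzero at $a$ and $b$, so (5.2) gives $LW\equiv0$.

### 5.2 The dual matrix

Let $J$ be the 8-dimensional space of $2\times2$ matrices over $\mathbb F_0$ modulo $\varphi$. It carries the nondegenerate pairing
$$\langle X,Y\rangle=\sum\operatorname{Res}\ \frac{\operatorname{tr}(XY)}{\varphi},$$
where the sum is over the zeros $a,b$. The spaces $\mathcal A(1,s-\eta)$ and $\mathcal A(1,s)$ embed in $J$, because each $\vartheta_\alpha$ has just one simple zero. By the residue theorem they annihilate each other. Both have dimension 4, so each is the full annihilator of the other.

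The right ideal $U=\{Y\in J:LY\equiv0\}$ has dimension at most 4, since $L(a),L(b)\neq0$. It meets $\mathcal A(1,s)$ in $W\ne0$, so $U+\mathcal A(1,s)\neq J$. Hence there is a nonzero $M\in\mathcal A(1,s-\eta)$ orthogonal to $U$. As $U$ is a right ideal, $MU\equiv0$.

In particular $MW\in\mathcal A(2,a+b)$ is divisible by $\varphi$, so
$$M(v)W(v)=c\,\varphi(v),\qquad c\in\mathbb F_0 .\tag{5.3}$$
By (2.3) we also have $L_2(v)\cdot L_1(u)R(u-v)W_2(v)\equiv0$. Therefore
$$M_2(v)L_1(u)R(u-v)W_2(v)=\varphi(v)Z(u,v),\tag{5.4}$$
where $Z(u,\cdot)\in\mathcal A(1,u+\eta/2)$ in the second space.

At $v=u$ the entries of the left side are the products $M_{ij}(u)\,(LW)_{kl}(u)$. For generic $u$ the matrix $L(u)$ is invertible, and so
$$Z(u,\cdot)\ne0\quad\text{for generic }u.\tag{5.5}$$

### 5.3 The constant $c$ is not zero

Suppose that $c=0$. Then $M(v)$ and $W(v)$ are singular for generic $v$. Every $X\in\mathcal A(1,t)$ satisfies $X(t-x)=-X(t+x)^\vee$, so their transposes are singular too.

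Over a skew field, $\begin{pmatrix}1&y\\x&r\end{pmatrix}$ is singular exactly when $r=xy$, and its transpose exactly when $r=yx$. Fix a generic point $v_0$. Rescale $M$ on the left and $W$ on the right so that each has an entry equal to 1 at $v_0$. The entries of $M(v_0)$ then commute with each other, and so do those of $W(v_0)$.

These values determine the coefficients linearly. Thus the coefficients of $M$ generate a commutative algebra $k_M$, those of $W$ generate a commutative algebra $k_W$, and $\det M=\det W=0$. By (5.4),
$$M_2^\vee(v)\,Z(u,v)=0=Z(u,v)\,W_2^\vee(v).\tag{5.6}$$

Consider first the equations $M^\vee Y=0=YW^\vee$ for nonzero *complex* $M,W$ with zero determinant. We claim that they have a nonzero solution $Y\in\mathcal A(1,t)$ for at most one $t$ modulo $\Gamma$.

Such a $Y$ has zero determinant. It vanishes nowhere: if it vanished at a point, it would have a single nonzero component $\vartheta_\alpha\sigma_\alpha$, whose determinant is not identically zero. Two solutions $Y,Y'$, with labels $t,t'$, have the same kernel and image at generic $v$. So $Y'=h(v)Y$ with $h$ entire and nowhere zero. Then $h(v)\theta(v-t)/\theta(v-t')$ is elliptic with at most one simple pole. It is constant, and hence $t-t'\in\Gamma$.

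Now let the finitely generated commutative algebra $\mathcal B=k_M\otimes k_W$ act on $\mathbb F$ by left and right multiplication. Eq. (5.6) is a linear system with coefficients in $\mathcal B$ for the four components $Z_\alpha(u)$ of $Z(u,\cdot)$. Let $I_u\subset\mathcal B$ be their common annihilator.

Modulo a maximal ideal $\mathfrak m$, the system becomes the complex one just considered. If that has only the zero solution, some $4\times4$ minor lies outside $\mathfrak m$. By Cramer's rule this minor belongs to $I_u$. So each $\mathfrak m$ contains $I_u$ for at most one class of $u$, and
$$I_u+I_{u'}=\mathcal B\qquad\text{whenever }u-u'\notin\Gamma.$$

Nonzero vectors with pairwise comaximal annihilators are linearly independent over $\mathbb C$. But by (5.4), all the vectors $(Z_\alpha(u))_\alpha$ lie in one finite-dimensional complex space. Hence they vanish for all but finitely many classes of $u$. This contradicts (5.5), so $c\ne0$.

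### 5.4 The site

Rescale $M$ so that $c=1$, and put $\tilde M(u)=W^\vee(u+\eta)$. Both $M$ and $\tilde M$ lie in $\mathcal A(1,s-\eta)$, and
$$M(u)\tilde M^\vee(u-\eta)=\tilde M^\vee(u-\eta)M(u)=\varphi(u).\tag{5.7}$$

For $X,Y\in\mathcal A(1,t)$ consider the equation
$$R(u-v)X_1(u)Y_2(v)=X_2(v)Y_1(u)R(u-v).\tag{5.8}$$
By Sklyanin's computation [11], it is equivalent to six linear relations among the sixteen products $X_\alpha Y_\beta$ of the coefficients. At $u-v=-\eta$ it implies that $X(u)Y^\vee(u-\eta)$ and $X^\vee(u-\eta)Y(u)$ are scalar matrices.

Each of these two conditions already contains six independent relations. Indeed, for $j=1,2,3$ the $\sigma_j$ component involves only $X_0Y_j$, $X_jY_0$, $X_kY_l$, $X_lY_k$, where $\{j,k,l\}=\{1,2,3\}$. It gives at least two relations, because $\vartheta_0(x)\vartheta_j(x-\eta)$ and $\vartheta_j(x)\vartheta_0(x-\eta)$ are linearly independent. So either condition is equivalent to (5.8).

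By (5.7), eq. (5.8) therefore holds for $(X,Y)=(M,\tilde M)$ and for $(X,Y)=(\tilde M,M)$. This says that $\hat M$ in (3.1) is a Sklyanin operator, with quantum determinant $\varphi$. In particular,
$$\tilde M(v)M^\vee(v-\eta)=M^\vee(v-\eta)\tilde M(v)=\varphi(v).$$

### 5.5 The two factors commute

Put $L'=LW/\varphi$. It is entire of degree $N-1$, and $L'M=L$. Eq. (5.8) for $(\tilde M,M)$ can be rewritten as
$$M_1(u)R(u-v)W_2(v)=M_2^\vee(v-\eta)R(u-v)\tilde M_1(u).$$
Inserting this in (5.4) gives
$$\big[M_2(v)L_1'(u)M_2^\vee(v-\eta)\big]\,R(u-v)\tilde M_1(u)\equiv0 .$$

For generic $u$ the last two factors are invertible at $v=a$ and $v=b$. So the bracket is divisible by $\varphi(v)$. As a function of $v$ it lies in $\mathcal A(2,a+b)$. It therefore equals $\varphi(v)\tilde L_1'(u)$, where $\tilde L'$ is independent of $v$ and acts trivially in the second space. The matrix $\tilde L'$ lies in the same space $\mathcal A$ as $L'$. Thus
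$$M_2(v)L'_1(u)=\tilde L'_1(u)\tilde M_2(v).\tag{5.9}$$

Apply $\vee$ in the second space and replace $v$ by $v-\eta$. Multiplying on the left by $\tilde M_2(v)$ and on the right by $M_2(v)$, we obtain
$$L_1'(u)M_2(v)=\tilde M_2(v)\tilde L_1'(u).\tag{5.10}$$
Eqs. (5.9) and (5.10) say that the entries of $\hat L$ and $\hat M$ commute. This completes the proofs of the Splitting Lemma and the Theorem. ∎

## 6 Consequences for integrable models

**The dependence on the spectral parameter need not be assumed.** Let $L(u)=\sum f_k(u)X_k$ be any finite sum, with $f_k$ meromorphic on $\mathbb C$, which solves (2.3) with $\delta\ne0$. Suppose that its entries generate a skew field with centre $\mathbb C$. Then a scalar multiple of $L$ has one of the forms of sect. 2, and the Theorem applies unless its degree is zero.

To see this, fix a generic $u$. Let $X$ be a matrix satisfying
$$R(u-v)X_1L_2(v)=L_2(v)X_1R(u-v)\quad\text{for all }v.\tag{6.1}$$
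At $v=u$ this reads $X_{ij}L_{kl}=L_{ij}X_{kl}$, so $X=cL(u)$ for some $c$ in the skew field. Substituting back shows that $c$ commutes with every $L(v)$. Hence $c\in\mathbb C$.

In the rational and trigonometric classes, (6.1) is a linear system for $X$ in the span of the $X_k$, with coefficients polynomial in $u$ or in $\lambda^{\pm1}$. So $L$ is a scalar multiple of a polynomial.

In the trigonometric and elliptic classes, $\sigma_3L(u+\pi)\sigma_3$ also solves (6.1). In the elliptic class so does $\sigma_1L(u+\pi\tau)\sigma_1$. Both are therefore scalar multiples of $L(u)$. Normalise $L$ to be entire and nowhere zero. In the trigonometric class the multiplier is a monomial in $\lambda$, and hence $\pm1$. In the elliptic class the multipliers define a line bundle on $\mathbb C/\Gamma$. By the classification of such bundles, a further scalar factor puts $L$ in some $\mathcal A(N,t)$.

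**The eigenvalue problem is that of an ancestor chain.** The transfer matrix $\operatorname{tr}L(u)$ of any model covered by the Theorem is the transfer matrix of an $N$-site inhomogeneous chain of ancestors, or one sign sector of it. The two zeros given to each site determine its type in (4.6) and (4.7):

| zeros of the site | rational | trigonometric |
|---|---|---|
| both ordinary | lattice NLS | lattice sine-Gordon |
| one at an end | simple lattice NLS | $q$-oscillator |
| both at one end | Toda | relativistic Toda |

In the elliptic class the $2N$ zeros can be distributed among the sites in pairs in any prescribed way.

**The degree counts the degrees of freedom.** In the rational class sect. 4 applies also for $N=1$, and then leaves a central constant matrix. So the skew field generated by the entries of $L$ is generated over its centre by $N$ commuting canonical pairs $(p_j\beta_j^{-1},\beta_j)$. Since the Weyl algebra is simple, this is the Weyl skew field of rank $N$ over that centre. A Gelfand–Kirillov statement of this kind was proved for finite $W$-algebras of type A in [17]. Here the pairs are the site variables of a chain, and the entries of $L$ may obey arbitrary further relations.

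## 7 Concluding remarks

For Lax operators over skew fields with a nonzero scalar quantum determinant, the ancestor scheme is complete, as conjectured in [3]. The same holds in the elliptic class with Sklyanin's operator as the ancestor. An operator of higher degree is always a chain of ancestors or a sign sector of one, and the proof constructs the sites from the operator itself.

The Theorem does not cover operators with $\delta=0$, or algebras with zero divisors. Some restriction of the second kind is necessary for literal factorisation, in view of the irreducible matrix solutions at roots of unity that are not tensor products [6]. Finite spin chains enter here as representations of the factorised operators. Auxiliary spaces of dimension greater than two, and the nonultralocal models of [1], are not treated.
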